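\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Defn}[equation]{Definition}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wR}{\widetilde{R}}
\newcommand{\dtt}{\frac{dt}{\sqrt t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title[A short proof of a Riesz transform characterization]{A short proof of the Riesz transform characterization for multidimensional Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kania-Strojec and Preisner characterized the Hardy space $H^1_L(X)$ by Riesz transforms for a class of operators that includes the Bessel and Laguerre operators. We give a short proof of their theorem, and of its product version, in full generality. One explicit operator carries both the maximal function and the Riesz transforms of $L$ to the classical ones, up to errors bounded on $L^1$. The theorem then follows from a single application of the Fefferman--Stein theorem, without atoms, local Hardy spaces, or partitions of unity.
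\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
The heat semigroup $H_t$ on $\Rd$ is convolution with the Gaussian $H_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/4t}$. The real Hardy space $H^1(\Rd)$ consists of the integrable functions $g$ for which $\|g\|_{H^1(\Rd)}=\|\sup_{t>0}|H_tg|\,\|_1$ is finite. By a theorem of Fefferman and Stein \cite{FS}, the Riesz transforms $\wR_j=\partial_j(-\Delta)^{-1/2}$ describe the same space:
\begin{equation}\label{FS}
\|g\|_{H^1(\Rd)}\simeq\|g\|_1+\sum_{j=1}^d\|\wR_jg\|_1,\qquad g\in L^1(\Rd),
\end{equation}
where the two sides are finite or infinite together.

Kania-Strojec and Preisner \cite{KP} extended \eqref{FS} to operators $L$ whose heat kernel is close to the Gaussian up to a certain time and is small afterwards. This time is read off from a covering $\qq$ of the underlying set $X$: on a cuboid $Q\in\qq$ it is the square of the diameter $d_Q$. Their proof needs four tools in addition to \eqref{FS}:
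\begin{itemize}
\item the atomic decomposition of $H^1_L(X)$ from \cite{KPP};
\item a Riesz transform characterization of the local Hardy space, with control of the supports of the atoms;
\item a partition of unity, with a commutator estimate;
\item a continuity argument that leads from atoms to general functions.
\end{itemize}
Localization of this kind appears earlier in \cite{DP2}, and it is also the method of the recent paper \cite{HL}.

We show that none of the four tools is needed. It is enough to apply \eqref{FS} to the single function
\begin{equation}\label{E}
Ef=f-\sum_{Q\in\qq}H_{d_Q^2}(\one_Qf).
\end{equation}
The reason is that $H_tE$ has the explicit kernel $H_t(x-y)-H_{t+d_Q^2}(x-y)$ for $y\in Q$. The hypotheses of \cite{KP} are integral bounds in $x$ for fixed $y$, and they show almost at once that this kernel approximates the heat kernel of $L$, together with its first derivatives.

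Two earlier ideas are combined here. The first is to enter $H^1(\Rd)$ by subtracting a mollification. It is due to Goldberg \cite{G}; see \cite{H} for a version with a heat kernel as the mollifier. Yang and Zhou \cite{YZ} let the scale vary, using a kernel constructed from an admissible function, and deduced atomic decompositions. The second idea is to transfer the semigroup and the Riesz transforms by the same $L^1$-bounded operator. Dziuba\'nski and Preisner \cite{DP1,DP3}, building on \cite{DZ}, did this with $I-VL^{-1}$ for certain Schr\"odinger operators $L=-\Delta+V$. What we add is that \eqref{E} performs such a transfer for every operator considered in \cite{KP}.

\subsection{Assumptions}\label{sec_ass}
The setting is that of \cite{KP}. The set $X\subseteq\Rd$ is a product of open intervals, bounded or not, with Lebesgue measure. The operator $L$ is non-negative and self-adjoint on $L^2(X)$, and $T_t=\exp(-tL)$ is given by a kernel, $T_tf(x)=\int_XT_t(x,y)f(y)\,dy$. A function $f\in L^1(X)$ belongs to $H^1_L(X)$ when
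\[
\|f\|_{H^1_L(X)}=\Big\|\sup_{t>0}|T_tf|\Big\|_{L^1(X)}<\infty .
\]
We are given an admissible covering $\qq$ of $X$, whose cuboids $Q$ have enlargements $Q^*\subset Q^{**}\subset Q^{***}\subset X$ (see Section \ref{sec_cov}). We are also given derivatives $D_j=\partial_j+V_j(x_j)$, $j=1,\dots,d$. Derivatives of kernels are always taken in $x$.

The hypotheses are the following, for some $\gamma\in(0,1/3)$ and $C,c>0$. For $x,y\in X$ and $t>0$,
\begin{equation}\label{a0}\tag{$A_0$}
0\le T_t(x,y)\le Ct^{-d/2}e^{-|x-y|^2/ct}.
\end{equation}
For $Q\in\qq$, $y\in Q^{**}$, $\delta\in[0,\gamma)$, and $j=1,\dots,d$,
\begin{align}
\label{a1}\tag{$A_1$}
&\int_{X\setminus Q^{***}}\sup_{t>0}t^\delta T_t(x,y)\,dx\le Cd_Q^{2\delta},\\
\label{a2}\tag{$A_2$}
&\int_{Q^{***}}\sup_{t\le d_Q^2}t^{-\delta}|T_t(x,y)-H_t(x-y)|\,dx\le Cd_Q^{-2\delta},\\
\label{a3}\tag{$A_3$}
&\int_{X\setminus Q^{***}}\int_0^{d_Q^2}|\partial_jT_t(x,y)|\,\dtt\,dx\le C,\\
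\label{a4}\tag{$A_4$}
&\int_X\int_{d_Q^2}^\infty|\partial_jT_t(x,y)|\,\dtt\,dx\le C,\\
\label{a5}\tag{$A_5$}
&\int_{Q^{***}}\int_0^{d_Q^2}|\partial_jT_t(x,y)-\partial_jH_t(x-y)|\,\dtt\,dx\le C,\\
\label{a6}\tag{$A_6$}
&\int_X\int_0^\infty|V_j(x_j)|\,T_t(x,y)\,\dtt\,dx\le C.
\end{align}
The Riesz transforms $R_j=D_jL^{-1/2}$ are the principal values
\begin{equation}\label{Rj}
R_jf(x)=\lim_{\varepsilon\to0}\int_{|x-y|>\varepsilon}R_j(x,y)f(y)\,dy,
\end{equation}
where $R_j(x,y)=\pi^{-1/2}\int_0^\infty D_jT_t(x,y)\,t^{-1/2}\,dt$. In \cite{KP} they are also assumed to be bounded on $L^2(X)$. We do not need that assumption.

\subsection{Results}
The main theorem of \cite{KP} reads as follows.

\begin{theorem}\label{thmA}
Let $L$ and $\qq$ satisfy \eqref{a0}--\eqref{a6}, and let $f\in L^1(X)$. Then the limits \eqref{Rj} exist almost everywhere, and $f\in H^1_L(X)$ exactly when $R_1f,\dots,R_df$ are integrable. With constants independent of $f$,
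\[
\|f\|_{H^1_L(X)}\simeq\|f\|_{L^1(X)}+\sum_{j=1}^d\|R_jf\|_{L^1(X)}.
\]
\end{theorem}

Our proof quotes only \eqref{FS} and the standard properties of $\wR_j$ listed in Section~\ref{sec_class}. It uses \eqref{a1} and \eqref{a2} only with $\delta=0$.

The same argument gives the product theorem of \cite{KP}, and no covering of the product has to be constructed. Let $L_i$ act on $X_i\subseteq\mathbb{R}^{d_i}$, $i=1,\dots,N$, and write points of $X=X_1\times\dots\times X_N\subseteq\Rd$ as $x=(\bx_1,\dots,\bx_N)$. The operator $L=L_1+\dots+L_N$ has the heat kernel $T_t(x,y)=\prod_iT_t^{[i]}(\bx_i,\by_i)$. Each $D_j$ is inherited from the factor that contains the $j$-th coordinate.

\begin{theorem}\label{thmB}
If each $L_i$ satisfies \eqref{a0}--\eqref{a6} with an admissible covering $\qq_i$ of $X_i$, then the conclusions of Theorem \ref{thmA} hold for $L=L_1+\dots+L_N$.
\end{theorem}

The applications in \cite{KP}, to the Bessel and Laguerre operators and to the Dirichlet Laplacian, come from checking \eqref{a0}--\eqref{a6} in dimension one. We do not revisit those computations.

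\smallskip
{\bf Organization of the paper.} Section \ref{sec2} contains the classical background and two kernel estimates. Both theorems are proved in Section \ref{sec3}. Section \ref{sec4} allows the Laplacian as a factor of a product. The symbol $\|\cdot\|_1$ denotes the $L^1$ norm on the whole Euclidean space. Constants implied by $\lesssim$ and $\simeq$ depend only on the dimension and on the constants in the hypotheses. In particular, they never depend on $y$.

\section{Preliminaries}\label{sec2}

\subsection{Admissible coverings}\label{sec_cov}

\begin{Defn}[\cite{KP}]
A countable family $\qq$ of closed, non-degenerate, axis-parallel cuboids with union $X$ is an admissible covering if:
\begin{enumerate}
\item distinct cuboids intersect in null sets;
\item all sides of each $Q\in\qq$ are comparable to its diameter $d_Q$;
\item cuboids that intersect have comparable diameters;
\item $\operatorname{dist}(Q,\Rd\setminus X)\gtrsim d_Q$ for $Q\in\qq$.
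\end{enumerate}
\end{Defn}

Each star denotes concentric dilation by a fixed factor $\kappa>1$, so close to $1$ that $Q^{***}\subset X$. For $y\in X$ let $Q_y$ be the first cuboid, in a fixed enumeration, that contains $y$. Put
\[
\tau(y)=d_{Q_y}^2,\qquad \chi_y(t,x)=\one_{(0,\tau(y)]}(t)\,\one_{Q_y^{***}}(x).
\]
We record two properties. Since $Q_y^{***}$ contains a ball about $y$ of radius comparable to $d_{Q_y}$, there is $c_0>0$ such that
\begin{equation}\label{G1}
\chi_y(t,x)=1\ \text{ if }\ t+|x-y|^2\le c_0\tau(y),\qquad \chi_y(t,x)=0\ \text{ if }\ t>\tau(y).
\end{equation}
Next, $\tau$ is measurable, it takes countably many values, and
\begin{equation}\label{G2}
\inf_{y\in X}\big(\tau(y)+|x-y|^2\big)>0\qquad\text{for a.e. }x\in\Rd.
\end{equation}
Indeed, almost every $x$ lies either outside $\overline X$ or in the interior of a cuboid, and $\tau$ is constant on that interior.

\subsection{Classical Riesz transforms}\label{sec_class}
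For a multi-index $|\alpha|\le1$, differentiating the Gaussian gives
\begin{equation}\label{heat}
s^{-1}|\partial^\alpha H_s(z)|+|\partial_s\partial^\alpha H_s(z)|\lesssim(s+|z|^2)^{-(d+2+|\alpha|)/2}.
\end{equation}
For $s\ge0$ define $k_j^s(z)=\pi^{-1/2}\int_0^\infty\partial_jH_{t+s}(z)\,t^{-1/2}\,dt$. By \eqref{heat},
\begin{equation}\label{ks}
|k_j^s(z)|\lesssim\int_0^\infty(t+s+|z|^2)^{-(d+1)/2}\,\dtt\simeq(s+|z|^2)^{-d/2}.
\end{equation}
The function $k_j^0(z)=-c_dz_j|z|^{-d-1}$ is the Riesz kernel, and $\wR_jg$ is the principal value of $k_j^0*g$. We use the following facts \cite[Ch.~II--III]{S1}. The principal value exists a.e.\ for $g\in L^1(\Rd)$, the operator $\wR_j$ is of weak type $(1,1)$, and on $L^2(\Rd)$ it is the Fourier multiplier $m_j(\xi)=i\xi_j/|\xi|$. For $s>0$ the Fourier transform of $k_j^s$ is $m_j(\xi)e^{-s|\xi|^2}$, so
\begin{equation}\label{RH}
\wR_jH_sg=k_j^s*g\quad\text{a.e.},\qquad g\in L^1(\Rd).
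\end{equation}

As in \cite{KP}, we read \eqref{FS} with pointwise principal values. In \cite{FS} and \cite[Ch.~III]{S2}, the condition $\wR_jg=h\in L^1$ means instead that $\widehat h=m_j\widehat g$. The two readings are known to agree (cf.\ \cite{CC}), and we recall why. The space $\Gamma=\{(g,h)\in L^1\times L^1:\wR_jg=h\text{ a.e.}\}$ is translation invariant, and it is closed by the weak type inequality. Hence $(g,h)\in\Gamma$ if and only if $(H_sg,H_sh)\in\Gamma$ for all $s>0$. Since $H_sg\in L^2$, the latter says that $\widehat h=m_j\widehat g$.

\subsection{Auxiliary estimates}
We extend functions on $X$ by zero. Likewise, $T_t(x,y)$, $D_jT_t(x,y)$, and $R_j(x,y)$ are set to zero for $x\notin X$. For a function $F$ on $(0,\infty)\times\Rd$ put
\[
\|F\|_M=\int_\Rd\sup_{t>0}|F(t,x)|\,dx,\qquad \|F\|_R=\int_\Rd\int_0^\infty|F(t,x)|\,\dtt\,dx .
\]
Define
\[
K_t(x,y)=H_t(x-y)-H_{t+\tau(y)}(x-y).
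\]
For fixed $y\in X$ we abbreviate $T_t(x,y)$, $K_t(x,y)$, $H_t(x-y)$, $\chi_y(t,x)$, as functions of $(t,x)$, to $T$, $K$, $H$, $\chi$, and we write $\tau=\tau(y)$. The next two lemmas say that both $T$ and $K$ are close to $\chi H$.

\begin{Lem}\label{lemT}
For $y\in X$ and $j=1,\dots,d$,
\[
\|T-\chi H\|_M+\|D_jT-\chi\,\partial_jH\|_R\lesssim1 .
\]
\end{Lem}

\begin{proof}
Let $Q=Q_y$. Both functions vanish for $x\notin X$. For the first norm, take $\delta=0$ and use \eqref{a2} where $\chi=1$ and \eqref{a1} where $x\notin Q^{***}$. What remains is $x\in Q^{***}$, $t>d_Q^2$, and there $T\lesssim d_Q^{-d}\simeq|Q^{***}|^{-1}$ by \eqref{a0}.

In the second norm, \eqref{a6} bounds the term $V_jT$. For $\partial_jT-\chi\,\partial_jH$ use \eqref{a5} where $\chi=1$, \eqref{a4} where $t>d_Q^2$, and \eqref{a3} elsewhere.
\end{proof}

\begin{Lem}\label{lemK}
For $y\in X$ and $j=1,\dots,d$,
\[
\|K-\chi H\|_M+\|\partial_jK-\chi\,\partial_jH\|_R\lesssim1 .
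\]
\end{Lem}

\begin{proof}
Let $z=x-y$ and $|\alpha|\le1$. We claim that
\begin{equation}\label{point}
|\partial^\alpha K-\chi\,\partial^\alpha H|\lesssim\tau\,(\tau+t+|z|^2)^{-(d+2+|\alpha|)/2}.
\end{equation}
If $\chi=1$, the left side is $|\partial^\alpha H_{t+\tau}(z)|$, and $t+\tau\le2\tau$ by \eqref{G1}. If $\chi=0$, the left side is $|\int_t^{t+\tau}\partial_s\partial^\alpha H_s(z)\,ds|$, and $t+|z|^2>c_0\tau$ by \eqref{G1}. In both cases \eqref{point} follows from \eqref{heat}. Hence the two norms are bounded by constant multiples of
\[
\int_\Rd\frac{\tau\,dz}{(\tau+|z|^2)^{(d+2)/2}}\qquad\text{and}\qquad\int_0^\infty\frac{\tau}{(\tau+t)^{3/2}}\,\dtt .
\]
These integrals are finite and do not depend on $\tau$.
\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{sec3}

\subsection{Proof of Theorem \ref{thmA}}\label{sec_A}
Let $f\in L^1(X)$. We write \eqref{E} as
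\[
Ef=f-Pf,\qquad Pf(x)=\int_XH_{\tau(y)}(x-y)f(y)\,dy .
\]
Clearly $\|Ef\|_1\le2\|f\|_1$. Lemmas \ref{lemT} and \ref{lemK} give, uniformly in $y\in X$,
\begin{equation}\label{key}
\|T-K\|_M+\|D_jT-\partial_jK\|_R\lesssim1 .
\end{equation}

{\bf The maximal function.} By the semigroup property of the Gaussian, $H_tEf(x)=\int_XK_t(x,y)f(y)\,dy$. So \eqref{key} and Tonelli's theorem yield
\begin{equation}\label{max}
\Big\|\sup_{t>0}|T_tf-H_tEf|\Big\|_1\lesssim\|f\|_1 .
\end{equation}

{\bf The Riesz transforms.} We show that $R_jf$ exists a.e.\ and that
\begin{equation}\label{riesz}
\|R_jf-\wR_jEf\|_1\lesssim\|f\|_1 .
\end{equation}
Put $S_j(x,y)=\pi^{-1/2}\int_0^\infty\big(D_jT_t(x,y)-\partial_jK_t(x,y)\big)\,t^{-1/2}\,dt$. For a.e.\ $(x,y)\in\Rd\times X$ we then have
\[
R_j(x,y)=k_j^0(x-y)-k_j^{\tau(y)}(x-y)+S_j(x,y).
\]
Integrate against $f(y)$ over $|x-y|>\varepsilon$ and let $\varepsilon\to0$. The first kernel gives $\wR_jf(x)$ for a.e.\ $x$. By \eqref{key}, the third gives an a.e.\ absolutely convergent integral $S_jf(x)$, with $\|S_jf\|_1\lesssim\|f\|_1$.

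By \eqref{ks} and \eqref{G2}, the second kernel is a bounded function of $y$ for a.e.\ $x$, so its integral converges absolutely too. To identify it, let $s$ run over the countably many values of $\tau$ and put $f_s=\one_{\{\tau=s\}}f$. By \eqref{RH}, for a.e.\ $x$,
\[
\int_Xk_j^{\tau(y)}(x-y)f(y)\,dy=\sum_sk_j^s*f_s(x)=\sum_s\wR_jH_sf_s(x)=\wR_jPf(x).
\]
The last equality holds because $\sum_sH_sf_s$ converges to $Pf$ in $L^1$ and $\wR_j$ is of weak type $(1,1)$. Thus $R_jf=\wR_jEf+S_jf$ a.e.\ on $\Rd$, which proves \eqref{riesz}.

\smallskip
{\bf Conclusion.} The operators $T_t$ are uniformly bounded on $L^1(X)$ by \eqref{a0}, and they tend strongly to the identity on $L^2(X)$ as $t\to0$. By density, $T_tf\to f$ in $L^1$ on every bounded set. Hence $\|f\|_1\le\|f\|_{H^1_L(X)}$. Now apply in turn \eqref{max}, then \eqref{FS} with $g=Ef$, then \eqref{riesz}:
\begin{align*}
\|f\|_{H^1_L(X)}&\simeq\|f\|_1+\|Ef\|_{H^1(\Rd)}\\
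&\simeq\|f\|_1+\sum_{j=1}^d\|\wR_jEf\|_1\simeq\|f\|_1+\sum_{j=1}^d\|R_jf\|_1 .
\end{align*}
Each comparison is valid in $[0,\infty]$, so both implications follow, together with the equivalence of norms. \qed

\subsection{Proof of Theorem \ref{thmB}}\label{sec_B}
Lemma \ref{lemK} and Section \ref{sec_A} apply to any semigroup with the bound \eqref{a0}, once we have a measurable, countably-valued function $\tau:X\to(0,\infty)$ and indicator functions $\chi_y$ for which \eqref{G1}, \eqref{G2}, and the estimate of Lemma \ref{lemT} hold.

The product kernel clearly satisfies \eqref{a0}. Fix $y\in X$, let $\tau_i$ and $\chi_i$ be attached to $\by_i$ and $\qq_i$ as in Section \ref{sec_cov}, and put
\[
\tau=\min_i\tau_i,\qquad\chi=\chi_1\cdots\chi_N .
\]
Properties \eqref{G1} and \eqref{G2} pass from the factors to the product; for the second, note that $\tau+|x-y|^2\ge\min_i(\tau_i+|\bx_i-\by_i|^2)$. It remains to prove the estimate of Lemma \ref{lemT}. As in \cite{KPP,KP}, we do this by moving a small power of $t$ from one factor to the others.

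Write $T^i=T_t^{[i]}(\bx_i,\by_i)$, $H^i=H_t(\bx_i-\by_i)$, $G^i=\chi_iH^i$, and $r_i=|\bx_i-\by_i|$. Fix $\delta\in(0,1/3)$ for which \eqref{a1} and \eqref{a2} hold in every factor, and let $\omega(s)=\min(s,1/s)^\delta$. Define
\[
u_i(\bx_i)=\sup_{t>0}\frac{|T^i-G^i|}{\omega(t/\tau_i)},\qquad v_i(\bx_i)=\sup_{t>0}\,\omega(t/\tau)^{1/N}(T^i+G^i).
\]
We claim that
\begin{equation}\label{uv}
\|u_i\|_1+\|v_i\|_1\lesssim1 .
\end{equation}
We use \eqref{a0} and the identity $\sup_{t>0}t^{-a}e^{-r^2/ct}=C_{a,c}\,r^{-2a}$, $a>0$. The choices $a=d_i/2\pm\delta/N$ give $v_i\lesssim r_i^{-d_i}\omega(r_i^2/\tau)^{1/N}$. The integral of the right side is finite and independent of $\tau$. For $u_i$ let $Q=Q_{\by_i}\in\qq_i$ and consider four regions.
\begin{itemize}
\item For $t\le\tau_i$ and $\bx_i\in Q^{***}$, use \eqref{a2}.
\item For $t>\tau_i$ and $\bx_i\notin Q^{***}$, use \eqref{a1}.
\item For $t>\tau_i$ and $\bx_i\in Q^{***}$, the quotient is $\lesssim\tau_i^{-d_i/2}\simeq|Q^{***}|^{-1}$, since $\delta<d_i/2$.
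\item For $t\le\tau_i$ and $\bx_i\notin Q^{***}$, the quotient is $\lesssim\tau_i^\delta r_i^{-d_i-2\delta}$, and $r_i^2\gtrsim\tau_i$.
\end{itemize}
Each region contributes at most a constant to $\|u_i\|_1$, so \eqref{uv} holds.

\smallskip
{\bf The first norm.} Renumber the factors so that $\tau=\tau_1$, and write
\[
T-\chi H=\sum_{i=1}^NG^1\cdots G^{i-1}\,(T^i-G^i)\,T^{i+1}\cdots T^N .
\]
Wherever the $i$-th term is non-zero we have $\omega(t/\tau_i)\le\omega(t/\tau)$. This is trivial for $i=1$, and for $i>1$ the factor $G^1$ forces $t\le\tau\le\tau_i$. Since $\omega\le\omega^{(N-1)/N}$, the modulus of the $i$-th term is at most $u_i(\bx_i)\prod_{k\ne i}v_k(\bx_k)$. By \eqref{uv}, $\|T-\chi H\|_M\lesssim1$.

\smallskip
{\bf The second norm.} If the $j$-th coordinate belongs to $X_i$, then
\[
D_jT-\chi\,\partial_jH=\big(D_jT^i-\chi_i\partial_jH^i\big)\prod_{k\ne i}T^k+\chi_i\partial_jH^i\Big(\prod_{k\ne i}T^k-\prod_{k\ne i}G^k\Big).
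\]
The integrals of $T^k$ and $G^k$ in $\bx_k$ are bounded uniformly in $t$. So the first term has bounded norm $\|\cdot\|_R$, by Lemma \ref{lemT} for $L_i$. In the second term, telescope the difference of products and use \eqref{uv} and $\|\partial_jH^i\|_1\lesssim t^{-1/2}$. For fixed $t$, the $L^1$ norm of this term is then $\lesssim t^{-1/2}\sum_{k\ne i}\omega(t/\tau_k)$. Since $\int_0^\infty\omega(t/\tau_k)\,dt/t=2/\delta$, we obtain $\|D_jT-\chi\,\partial_jH\|_R\lesssim1$. \qed

\section{Products of local and nonlocal Hardy spaces}\label{sec4}

The following variant is stated in \cite[Section 4]{KP}, where it is used for the Dirichlet Laplacian on a half-space.

\begin{Thm}
Let $L_1=-\Delta$ on $\mathbb{R}^{d_1}$, with $D_j=\partial_j$ for $j\le d_1$, and let $L_2$ satisfy \eqref{a0}--\eqref{a6} with an admissible covering of $X_2$. Then the conclusions of Theorem \ref{thmA} hold for $L_1+L_2$ on $\mathbb{R}^{d_1}\times X_2$.
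\end{Thm}

\begin{proof}
In Section \ref{sec_B} take $\tau_1=\infty$ and $\chi_1=1$, so that $\tau=\tau_2$ and $\chi=\chi_2$. Then \eqref{G1} and \eqref{G2} hold. For the Laplacian factor, the differences $T^1-G^1$ and $D_jT^1-\chi_1\partial_jH^1$ vanish identically, so the terms containing them disappear and $u_1$ is not needed. All the other terms are estimated exactly as before.
\end{proof}

\end{document}
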